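\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\pa}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\thesection}{\Roman{section}}
\begin{document}
\title{Exact solutions and sharp limits for the electrostatic\\ damping of cantilever vibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The damping and frequency shift of a biased cantilever vibrating parallel to a flat sample are calculated. The redistribution of charge on the tip is treated exactly, so that neither the frequency nor the gap $d$ need be small. For a cylindrical tip of radius $R$ above a conductor of permittivity $\eps(\om)$, the complex lateral spring constant is $T/[R+d+\eps(\om)\sqrt{d(2R+d)}]$, where $T$ is the static attraction of the tip to a conducting plane. Exact solutions are also obtained for a cylinder above a thin film and for a sphere above a conducting or insulating half-space. It is then shown that the friction coefficient $\Gamma$ obeys limits that contain no material constants. For spherical, cylindrical, elongated ellipsoidal and rounded conical tips, $\int_0^\infty\Gamma\,d\om\le\pi T/2H$, where $H$ is the height of the center of curvature of the apex. If the near-field reflection coefficient of the sample has modulus at most one, then $\om\Gamma\le T/2H$. Both constants are optimal. A further bound, valid for any tip shape, shows that no choice of geometry allows local Joule losses to explain the friction measured by Stipe {\it et al.}
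\end{abstract}

\section{Introduction}

A force sensor loses energy to a nearby surface long before it touches it. This noncontact friction, and the force noise that accompanies it, limit the sensitivity of scanning probes. The effect is usually studied with a cantilever mounted perpendicular to the sample, whose tip moves along the surface. In this geometry Stipe {\it et al.} \cite{stipe} found a friction quadratic in the bias voltage, Kuehn {\it et al.} \cite{kuehn} related the friction over polymers to dielectric loss, and Saitoh {\it et al.} \cite{saitoh} observed a very large relaxation peak together with an induced spring constant.

Chumak, Milonni, and Berman \cite{cmb} calculated the Joule losses produced by biased cylindrical and spherical tips. They worked to lowest order in the ratio of the frequency $\om$ to the sample conductivity $\mu$, and took the gap to be much smaller than the tip radius. Their friction coefficient fell eight orders of magnitude short of that in Reference \cite{stipe}. Volokitin, Persson, and Ueba \cite{vp,vpu} expressed the $\om\to0$ friction through the reflection coefficient of an arbitrary sample, representing the tip by a line or point charge. They showed that a two-dimensional surface layer can increase the friction enormously. Dedkov and Kanametov \cite{dk} used instead the numerically computed static charge distribution of an axially symmetric tip, again at low velocity. Point-charge theories have also been developed for semiconductors and for metals with nonlocal response \cite{lek,lor}.

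In these calculations the charge moves rigidly with the tip. A metal tip, however, keeps its potential fixed, and its charge rearranges when the response of the sample lags. This has been described by lumped circuits \cite{dwyer}, which follow the total charge of the tip but not its lateral redistribution. The corresponding multiple reflections are well understood for the optical polarizability of a probe \cite{jiang}. We know of no exact solution for the lateral force, and of no limit on how far the friction can be raised by the choice of sample.

In what follows we obtain both. Let $T$ be the force that attracts the tip to a grounded conducting plane at the position of the sample surface. Our main result is that
\be
\om\Gamma(\om)\le\frac{T}{2H}\ ,\qquad
\int_0^\infty\Gamma(\om)\,d\om\le\frac{\pi T}{2H}\ ,
\label{main}
\ee
where $H=R+d$ for the usual tip models, $R$ being the apex radius and $d$ the gap. The second inequality holds for passive conductors, dielectrics, and layered structures. The first requires in addition a reflection coefficient of modulus at most one, and we give its sharp extension beyond that case. The precise conditions are stated in Section V.

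In Section II we derive the lateral force for a general tip and sample. Sections III and IV solve the problem for cylindrical and spherical tips. Section V contains the proof of Eq.~(\ref{main}), and Section VI treats Joule losses for tips of arbitrary shape. Consequences for the cantilever eigenfrequency and for experiments are discussed in Section VII, and Section VIII concludes.

\section{Electric field and lateral force for a vibrating tip}

We use Gaussian units and neglect retardation. The sample occupies $z<0$. The tip is a perfect conductor at potential $V>0$, with a smooth surface whose lowest point is at $z=d$. It is either a bounded body or a cylinder of width $b$ along $y$. In the latter case we neglect end effects and consider only conducting samples. The tip is displaced along $x$ by $Xe^{-i\om t}$, and we work to first order in $X$.

The sample is rigid, linear, and homogeneous and isotropic in the plane. For a potential with in-plane wave number $k$ it imposes the boundary condition
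\be
\pa_z\phi=Y(k,\om)\,\phi\quad\mbox{at }z=0^+ ,\qquad Y=k\,\frac{1+r}{1-r}\ ,
\label{bc}
\ee
where $r(k,\om)$ is the reflection coefficient. Passivity means $\Im Y\ge0$ for $\om>0$, and $|r|\le1$ is equivalent to $\Re Y\ge0$. For a homogeneous half-space $Y=\eps k$. In a layered medium the depth profile $f(z)$ of the potential obeys $(\eps f')'=\eps k^2f$. Multiplying by $\bar f$ and integrating, with $f(0)=1$, we have
\be
Y=\int_{-\infty}^0\eps(z,\om)\left(|f'|^2+k^2|f|^2\right)dz\ .
\label{layer}
\ee
We write $Y_s=Y(k,0)$, and call the sample {\it conducting} if static fields do not penetrate it, $Y_s=\infty$.

Let $\phi_0$ be the potential of the tip above a grounded plane, and put
\be
E(x,y)=\pa_z\phi_0\big|_{z=0}\ ,\qquad T=\frac1{8\pi}\int E^2\,dx\,dy\ .
\label{T}
\ee
We use the notation $\la f,h\ra=\int fh\,dx\,dy$, without complex conjugation.

The {\it extension} $U$ of a function $u$ on the plane is the finite-energy harmonic function in the gap that equals $u$ at $z=0$ and vanishes on the tip. Define $Nu=-\pa_zU|_{z=0}$. By Green's theorem $N$ is real and symmetric, and $\la\bar u,Nu\ra=\int|\nabla U|^2d^3r$. Without the tip, $N$ would be the operator $\Lambda$ of multiplication by $k$. If $U$ is continued by zero inside the tip, Dirichlet's principle gives
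\be
N\ge\Lambda\ .
\label{NL}
\ee

The actual static potential $\phi_s$ is $\phi_0$ plus the extension of the static surface potential $u_s$. For a conducting sample $u_s=0$. Otherwise Eq.~(\ref{bc}) gives
\be
(N+Y_s)u_s=E\ .
\label{static}
\ee

The displaced tip must remain at potential $V$. The first-order change of the potential therefore equals $-X\pa_x\phi_s$ on the undisplaced tip surface. Let $\chi$ be the harmonic function that equals $\pa_x\phi_s$ on the tip and vanishes on the plane and at infinity, and let $g=\pa_z\chi|_{z=0}$. The change of the potential is $-X\chi+U$, where $U$ is the extension of its surface value $u$. Equation (\ref{bc}) becomes $-Xg-Nu=Yu$, so that
\be
u=-X(N+Y)^{-1}g\ .
\label{u}
\ee
Since $\pa_x\phi_s-\chi$ is the extension of $\pa_xu_s$, the source is
\be
g=\pa_xE\quad\mbox{(conducting)},\qquad g=(N+Y_s)\pa_xu_s\quad\mbox{(otherwise)}.
\label{g}
\ee

The lateral force on the tip is the integral of the Maxwell stress over the plane $z=0^+$, namely $F=-\la\pa_x\phi,\pa_z\phi\ra/4\pi$. To first order,
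\be
4\pi F=-\la\pa_xu,\pa_z\phi_s\ra-\la\pa_xu_s,Yu\ra\ .
\ee
After an integration by parts this is $\la g,u\ra$ for a conducting sample. For other samples it is $\la\pa_xu_s,(Y_s-Y)u\ra=\la g,u\ra+X\la g,(N+Y_s)^{-1}g\ra$. In both cases $F=-KX$, with
\be
K(\om)=G(Y)-G(Y_s)\ ,\qquad G(Y)=\frac1{4\pi}\la g,(N+Y)^{-1}g\ra\ .
\label{K}
\ee
Here $g$ is the same in both terms. The term $G(Y_s)$ is real, and it vanishes for a conducting sample. The induced spring constant is $\Re K$, and the friction coefficient is given by
\be
\om\Gamma=-\Im K=-\Im G(Y)\ .
\ee
For a conducting sample, the approximation of rigid tip charges amounts to replacing $N$ by $\Lambda$, since $(\Lambda+Y)^{-1}=(1-r)/2k$.

\section{Cylindrical tip}

Consider a cylinder of radius $R$, and let
\be
H=R+d=R\cosh\alpha\ ,\qquad d_1=(H^2-R^2)^{1/2}=R\sinh\alpha\ .
\label{geom}
\ee
We introduce bipolar coordinates by $e^{\eta+i\xi}=(x+iz+id_1)/(x+iz-id_1)$. The plane is $\eta=0$ and the tip is $\eta=\alpha$. Then $\phi_0=2q\eta$, where $q=V/2\alpha$ is the charge per unit length, and
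\be
E=\frac{4qd_1}{x^2+d_1^2}\ ,\qquad T=\frac{bq^2}{d_1}\ .
\ee
On the plane, $\sin\xi=2d_1x/(x^2+d_1^2)$ and $\pa_z=h\,\pa_\eta$, where
\be
h=|d\xi/dx|=\frac{2d_1}{x^2+d_1^2}=\frac{1-\cos\xi}{d_1}\ .
\ee
The extension of $w_n=\sin n\xi$ is $w_n\sinh n(\alpha-\eta)/\sinh n\alpha$. Without the tip it would be $w_ne^{-n\eta}$. Hence
\be
\Lambda w_n=nh\,w_n\ ,\quad Nw_n=\coth(n\alpha)\,\Lambda w_n\ ,\quad
\la w_m,\Lambda w_n\ra=\pi bn\,\delta_{mn}\ .
\label{modes}
\ee
The source contains only the first of these modes:
\be
g=\pa_xE=-\frac{2q}{d_1}\,\Lambda w_1\ .
\label{gcyl}
\ee
For a conducting half-space, Eq.~(\ref{K}) therefore gives $K=bq^2/[d_1^2(\eps+\coth\alpha)]$, or
\be
K(\om)=\frac{T}{R+d+\eps(\om)\,d_1}\ .
\label{cyl}
\ee
This holds at all separations and frequencies.

For an ohmic sample, $\eps=\eps_0+4\pi i\mu/\om$, Eq.~(\ref{cyl}) describes a relaxation with a single time constant:
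\be
\Gamma=\frac{T}{4\pi\mu d_1}\,\frac1{1+\om^2\tau^2}\ ,\qquad
\Re K=\om^2\tau\,\Gamma\ ,\qquad
\tau=\frac{H+\eps_0d_1}{4\pi\mu d_1}\ .
\label{debye}
\ee
When $\om\tau\ll1$ and $d\ll R$ we recover the result $\Gamma=bV^2/(2^6\pi\mu d^2)$ of Reference \cite{cmb}. We also see that this result requires $\om\ll4\pi\mu(2d/R)^{1/2}$, which is more restrictive than the condition $\om\ll4\pi\mu$ assumed there.

The largest value of $\om\Gamma$, reached at $\om\tau=1$, and the integral of $\Gamma$ are
\be
(\om\Gamma)_{\max}=\frac{T}{2(H+\eps_0d_1)}\ ,\qquad
\int_0^\infty\Gamma\,d\om=\frac{\pi T}{2(H+\eps_0d_1)}\ .
\label{peak}
\ee
With rigid tip charges, $H$ would be replaced by $d_1$ in Eqs.~(\ref{debye}) and (\ref{peak}). For $\eps_0=1$ and $R=1\ \mu$m this overestimates the peak by a factor of 3.0 at $d=20$ nm and 8.4 at $d=2$ nm. The factor diverges as $d\to0$. The distance dependence is affected as well: for $\om\tau\gg1$ and $\eps_0d_1\ll R$, Eq.~(\ref{debye}) gives $\Gamma\propto d^{-1}$, whereas rigid charges give $d^{-2}$ at all frequencies.

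A thin film can be treated in the same basis. For a sheet of conductance $\mu d_s$ on a substrate of permittivity $\eps_b>0$, we have $Y=\eps_bk+4\pi i\mu d_sk^2/\om$. If $u=\sum_nv_nw_n/n$, then
\be
\la u,\Lambda^2u\ra=b\int_0^{2\pi}h\,(\pa_\xi u)^2d\xi
=\frac{\pi b}{d_1}\sum_{n\ge1}(v_n^2-v_nv_{n+1})\ .
\ee
In the variables $v_n$, the matrix of $(N+Y)/\pi b$ is thus tridiagonal. Its off-diagonal elements are $-p/2$ and its diagonal elements are $M_n$, where
\be
p=\frac{4\pi i\mu d_s}{\om d_1}\ ,\qquad M_n=p+\frac{\eps_b+\coth n\alpha}{n}\ .
\ee
By Eq.~(\ref{gcyl}) only the first diagonal element of the inverse is needed, and
\be
K=\cfrac{T/d_1}{M_1-\cfrac{p^2/4}{M_2-\cfrac{p^2/4}{M_3-\cdots}}}\ .
\label{film}
\ee
The truncated fractions converge, since they are the Galerkin approximations to a coercive problem in a complete set of odd functions.

\section{Spherical tip}

For a sphere we keep the definitions (\ref{geom}) and use bispherical coordinates $(\eta,\xi,\varphi)$ \cite{mf}, in which the plane and the tip are again $\eta=0$ and $\eta=\alpha$. With $t=\cos\xi$, the functions
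\be
(\cosh\eta-t)^{1/2}e^{\pm(n+1/2)\eta}P_n^j(t)\cos j\varphi
\ee
are harmonic. On the plane the distance from the axis is $d_1\cot(\xi/2)$, the area element is $d_1^2\,dt\,d\varphi/(1-t)^2$, and $\pa_z=d_1^{-1}(1-t)\pa_\eta$. Define
\be
e_n=(1-t)^{1/2}P_n(t)\ ,\quad
w_n=(1-t)^{1/2}\sin\xi\,P_n'(t)\cos\varphi\ ,\quad
c_n=\coth(n+\tfrac12)\alpha\ .
\ee
The factor $(\cosh\eta-t)^{1/2}$ has zero normal derivative on the plane. Therefore $\Lambda$ acts on $e_n$ and $w_n$ as multiplication by $(n+\frac12)(1-t)/d_1$, and $N$ acts on them as $c_n\Lambda$. These eigenvalues are known from the optical problem \cite{jiang}. Orthogonality of the Legendre functions gives
\be
\la w_m,\Lambda w_n\ra=\pi d_1\,n(n+1)\,\delta_{mn}\ .
\label{norm}
\ee

The condition $\phi_0=V$ on the tip is imposed by means of the expansion $(\cosh\alpha-t)^{-1/2}=\sqrt2\sum_ne^{-(n+1/2)\alpha}P_n(t)$. It yields $E=\sqrt2V\sum_n(c_n-1)\Lambda e_n$. For a half-space of static permittivity $\eps_s$, the solution of Eq.~(\ref{static}) is then
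\be
u_s=\sqrt2\,V\sum_{n\ge0}A_ne_n\ ,\qquad A_n=\frac{c_n-1}{c_n+\eps_s}\ .
\ee
From $\pa_xt=d_1^{-1}(1-t)\sin\xi\cos\varphi$ and the identity $2tP_n'+P_n=P_{n+1}'+P_{n-1}'$ we find
\be
\pa_xe_n=\frac{2w_n-w_{n+1}-w_{n-1}}{2d_1}\ ,\qquad w_0=w_{-1}=0\ .
\ee
Equations (\ref{g}), (\ref{K}), and (\ref{norm}) now give the exact result
\be
K=\frac{V^2}{8d_1}\sum_{n\ge1}n(n+1)\,(A_{n-1}-2A_n+A_{n+1})^2\,
\frac{(c_n+\eps_s)\,[\eps_s-\eps(\om)]}{c_n+\eps(\om)}\ .
\label{sph}
\ee

For a conducting sample we use $g=\pa_xE$, which is equivalent to letting $\eps_s\to\infty$. With $s_n=\sinh(n+\frac12)\alpha$ we have $c_{n-1}-2c_n+c_{n+1}=2c_n\sinh^2\alpha/(s_{n-1}s_{n+1})$, and so
\be
K=\frac{V^2\sinh^4\alpha}{2d_1}\sum_{n\ge1}
\frac{n(n+1)\,c_n^2}{s_{n-1}^2s_{n+1}^2\,[c_n+\eps(\om)]}\ .
\label{sphc}
\ee
Now let $d/R\to0$ with $\beta=\eps\,(2d/R)^{1/2}$ fixed and $\Re\beta\ge0$. After division by $V^2/d$ the terms are bounded by a constant times $n^{-2}$, so the limit may be taken term by term:
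\be
K=\frac{V^2}{4d}\sum_{m=3/2,\,5/2,\dots}\frac{m^2-\frac14}{m(m^2-1)^2}\,\frac1{1+\beta m}\ .
\label{sphs}
\ee

The low-frequency Joule friction corresponds to $|\beta|\gg1$. It involves the sum
\be
\sum_m\frac{m^2-\frac14}{m^2(m^2-1)^2}
=\frac14\sum_m\left[-\frac1{m^2}+\frac1{m^2-1}+\frac3{(m^2-1)^2}\right]=\frac{\pi^2}{16}\ ,
\ee
where the three terms in brackets sum to $4-\pi^2/2$, $4/3$, and $3\pi^2/4-16/3$. Thus
\be
\Gamma=\frac{\pi V^2R^{1/2}}{2^{17/2}\mu\,d^{3/2}}\ .
\ee
This fixes the integral $I$ of Reference \cite{cmb}, estimated there as 4.8, at $\pi^4/16\approx6.09$. The friction is about twice the point-charge value of Reference \cite{vpu}.

\section{Limits on the friction for a general sample}

We now derive Eq.~(\ref{main}). We first bound the friction by the static quantity
\be
K_0=G(0)=\frac1{4\pi}\la g,N^{-1}g\ra\ ,
\ee
and then bound $K_0$ by the attractive force. The first step uses only passivity, in the manner of the circular bounds for composites \cite{berg} and of Bode's resistance integral \cite{bode}. The second step is where the geometry enters.

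Suppose that at a given frequency $0\le\arg Y\le\pi/2+\delta$ for all $k$, with $0\le\delta<\pi/2$. Put $w=(N+Y)^{-1}g$ and $G=G(Y)$. Since $g$ is real, $4\pi G=\la g,w\ra$ and $4\pi\bar G=\la\bar w,(N+Y)w\ra$. The Schwarz inequality and $\Re(e^{-i\delta}Y)\ge0$ give, respectively,
\be
4\pi|G|^2\le K_0\la\bar w,Nw\ra\ ,\qquad
\cos\delta\,\la\bar w,Nw\ra\le4\pi\Re(e^{i\delta}G)\ .
\ee
Hence
\be
|G|^2\cos\delta\le K_0\Re(e^{i\delta}G)\ .
\label{disk}
\ee
This confines $G$ to a disk of radius $K_0/(2\cos\delta)$ centered at $e^{-i\delta}K_0/(2\cos\delta)$. Therefore
\be
\om\Gamma\le\frac{K_0}{2}\,\frac{1+\sin\delta}{\cos\delta}\ .
\label{point}
\ee
We may take $\delta=0$ whenever $|r|\le1$. By Eq.~(\ref{layer}) this includes every stack of ohmic conductors and relaxing dielectrics. For Drude carriers with collision frequency $\nu$ we may take $\tan\delta=\om/\nu$, which is of order $10^{-9}$ for a metal at cantilever frequencies.

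Resonances of the sample can make $\Gamma$ large in a narrow band, but its integral remains bounded. For a causal, passive sample, $Y$ is analytic for $\Im\om>0$ and $\Re(-i\om Y)\ge0$ there. Let $Z=G/(-i\om)$, and now put $w=[-i\om(N+Y)]^{-1}g$. The same two steps give
\be
4\pi|Z|^2\le K_0\la\bar w,Nw\ra\ ,\qquad
(\Im\om)\la\bar w,Nw\ra\le4\pi\Re Z\ .
\ee
Thus $\Re Z$ is a nonnegative harmonic function not exceeding $K_0/\Im\om$. Its boundary value is the even function $\Gamma(\om)$. A nonnegative harmonic function is at least the Poisson integral of its boundary values, so for $s>0$
\be
\frac2\pi\int_0^\infty\frac{s^2\,\Gamma(\om)}{s^2+\om^2}\,d\om\le s\Re Z(is)\le K_0\ .
\ee
Letting $s\to\infty$, we obtain
\be
\int_0^\infty\Gamma\,d\om\le\frac\pi2K_0\ .
\label{sum}
\ee

To bound $K_0$ we make two assumptions. The first is that the static surface potential satisfies
\be
0\le u_s\le V\ .
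\label{us}
\ee
This is trivial for a conducting sample. By the maximum principle it also holds whenever the static potential in the sample obeys $\nabla\cdot(\eps_s\nabla\phi)=\kappa^2\phi$ with $\eps_s(z)>0$ and $\kappa^2(z)\ge0$, with or without a grounded back electrode. Dielectrics, coated metals, and semiconductors with linear Debye screening are therefore covered.

The second assumption is that the tip is symmetric under $x\to-x$ and that, for some $H>0$, its outward normal ${\bf n}$ satisfies
\be
n_x\ge0\ ,\qquad (z-H)\,n_x-x\,n_z\ge0\qquad\mbox{for }x>0\ .
\label{shape}
\ee
The normal line meets the symmetry plane at the height $z-xn_z/n_x$, and Eq.~(\ref{shape}) says that this height is at least $H$. The condition holds for any smooth union of balls centered on the plane $x=0$ at heights of at least $H$. In particular it holds with $H=R+d$ for the sphere, the cylinder, and upright cones and wedges with rounded ends and apex radius $R$. It also holds for an ellipsoid with semiaxes $a_z\ge a_x$ and center at height $z_0$. The crossing height is then $z-(z-z_0)a_x^2/a_z^2$, which is smallest at the apex, so that $H=R_x+d$ with $R_x=a_x^2/a_z$.

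Let $\Omega$ be the part of the gap with $x>0$. We first compare $g$ with its value for a conducting sample. From Eq.~(\ref{us}) and the maximum principle, $\phi_0\le\phi_s\le V$ throughout the gap. On the tip both gradients are therefore directed along $-{\bf n}$, and $|\nabla\phi_s|\le|\nabla\phi_0|$. Since $n_x\ge0$, it follows that
\be
\pa_x\phi_0\le\chi\le0
\label{chi}
\ee
on the half $x>0$ of the tip. Both functions vanish at $z=0$, at infinity, and, being odd, at $x=0$. Hence Eq.~(\ref{chi}) holds throughout $\Omega$. Taking the normal derivative on the plane, we find
\be
\pa_xE\le g\le0\qquad\mbox{for }x>0\ .
\label{gcomp}
\ee

Next consider the change of $\phi_0$ under an infinitesimal rotation about the horizontal line $x=0$, $z=H$:
\be
W=x\,\pa_z\phi_0-(z-H)\,\pa_x\phi_0\ .
\ee
This function is harmonic and odd in $x$. It vanishes at infinity, because $\phi_0$ has a dipole far field. On the tip,
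\be
W=|\nabla\phi_0|\,[(z-H)n_x-xn_z]\ge0\qquad\mbox{for }x>0\ .
\ee
On the plane $\pa_x\phi_0=\pa_z^2\phi_0=0$, so that
\be
W=xE\ ,\qquad \pa_zW=H\,\pa_xE\qquad\mbox{at }z=0\ .
\ee

Let $v=-N^{-1}g$, and let $U_v$ be its extension, so that $\pa_zU_v=g$ on the plane. The harmonic function $W-HU_v$ vanishes at $x=0$ and at infinity, and it is nonnegative on the half $x>0$ of the tip. If it had a negative minimum over the closure of $\Omega$, that minimum would lie on the plane $z=0$. Hopf's lemma \cite{pw} states that the inward normal derivative of a nonconstant harmonic function is strictly positive at such a boundary minimum. But by Eq.~(\ref{gcomp}),
\be
\pa_z(W-HU_v)=H(\pa_xE-g)\le0\ .
\ee
Thus $W\ge HU_v$ in $\Omega$, and in particular $v\le xE/H$ for $x>0$. Using Eq.~(\ref{gcomp}) again, and noting that all the integrands are even in $x$, we obtain
\be
4\pi K_0=\la-g,v\ra\le\frac1H\la-g,xE\ra\le\frac1H\la-\pa_xE,xE\ra
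=\frac1{2H}\int E^2\,dx\,dy\ .
\ee
By Eq.~(\ref{T}) this is
\be
K_0\le T/H\ .
\label{K0}
\ee
Equations (\ref{point}), (\ref{sum}), and (\ref{K0}) prove Eq.~(\ref{main}).

For a sphere or a cylinder, $W$ vanishes on the tip. If the sample is conducting, every step above is then an equality, and $K_0=T/(R+d)$ at all separations. For a sphere with $d\ll R$ we have $T=RV^2/4d$, so the limit on the friction does not depend on the radius:
\be
\om\Gamma\le\frac{V^2}{8d}\ .
\label{V8d}
\ee

The constants in Eq.~(\ref{main}) cannot be lowered. By Eq.~(\ref{peak}), a cylinder above an ordinary ohmic half-space approaches both limits as $d/R\to0$. The dependence on $\delta$ is optimal too: substituting $\eps=ie^{i\delta}H/d_1$ in Eq.~(\ref{cyl}) gives equality in Eq.~(\ref{point}) at every separation. For a sphere, the first four terms of Eq.~(\ref{sphs}) at $\beta=2i/3$ already give more than 95\% of the limit (\ref{V8d}).

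\section{Joule losses for a tip of arbitrary shape}

Real tips may be tilted or rough, and then Eq.~(\ref{shape}) need not hold. For a conducting sample we can drop all assumptions on symmetry and curvature.

By the maximum principle, the static charge $dQ$ on each surface element of the tip is nonnegative. The Fourier transform of $E$ is $\hat E({\bf k})=4\pi\int e^{-ik_xx-ik_yy-kz}\,dQ$. Let $D$ be the distance from the element $dQ$ to the mirror image of the element $dQ'$. Parseval's theorem gives
\be
T=\iint\frac{z+z'}{D^3}\,dQ\,dQ'\ ,\qquad
\frac{\la g,\Lambda^{-1}g\ra}{4\pi}=2\iint\frac{D^2-3(x-x')^2}{D^5}\,dQ\,dQ'\ .
\ee
Since $z+z'\ge2d$, a comparison of the integrands, together with Eq.~(\ref{NL}), yields
\be
K_0\le\frac{\la g,\Lambda^{-1}g\ra}{4\pi}\le\frac Td\ .
\label{any}
\ee
Thus, above a conducting sample, Eq.~(\ref{main}) holds for every tip with $H$ replaced by $d$.

Suppose now that the top layer of the sample has thickness $d_s$ and local conductivity $\mu$, and rests on any passive backing. Among profiles with $f(0)=1$, the minimum of $\int_{-d_s}^0(|f'|^2+k^2|f|^2)dz$ is $k\tanh kd_s$. Equation (\ref{layer}) therefore implies $\Im Y\ge4\pi S/\om$, where $S=\mu k\tanh kd_s$. With $w=(N+Y)^{-1}g$ we have $4\pi\om\Gamma=\la\bar w,(\Im Y)w\ra$, and hence $\la\bar w,Sw\ra\le\om^2\Gamma$. The Schwarz inequality now gives
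\be
(4\pi\om\Gamma)^2\le|\la g,w\ra|^2\le\la g,S^{-1}g\ra\,\om^2\Gamma\ ,
\ee
that is,
\be
\Gamma\le\frac1{16\pi^2\mu}\int\frac{d^2k}{(2\pi)^2}\,\frac{k_x^2}{k}\coth(kd_s)\,|\hat E|^2\ .
\ee
We insert $\coth y\le1+1/y$. The first term is bounded by Eq.~(\ref{any}), and the second by $k_x^2\le k^2$ and Eq.~(\ref{T}). The result, valid for every tip shape, thickness, and frequency, is
\be
\Gamma\le\frac{T}{4\pi\mu}\left(\frac1d+\frac2{d_s}\right)\ .
\label{joule}
\ee

Neither coefficient can be reduced. The first is approached by a thin wire above a thick sample, as is seen from Eq.~(\ref{debye}) with $\om\to0$ and $R\ll d$. The second is approached by a cylinder above a thin film, for which the low-frequency result of Reference \cite{cmb} can be written as $\Gamma=T/(2\pi\mu d_s)$.

\section{Influence of the lateral force on cantilever frequency and damping}

We consider a conducting sample, so that $T$ is the actual electrostatic attraction, and use the beam model of Reference \cite{cmb}. Let the beam have length $L$, flexural rigidity $B$, and mass $m_1$ per unit length, and let $s$ be the distance from the clamp. Its displacement obeys $m_1\om^2X=BX''''-TX''$. The lateral force changes the conditions at $s=L$ to $X''=0$ and $BX'''-TX'=KX$. Multiplying the equation by $X$ and integrating, we find
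\be
m_1\om^2\int_0^LX^2ds=B\int_0^LX''^2ds+T\int_0^LX'^2ds+KX(L)^2\ .
\ee
This expression is stationary in $X$, so to first order in $T$ and $K$ we may insert the free fundamental mode. Then
\be
\frac{\Delta\om}{\om}=\frac{\gamma T/L+\Re K}{2k_c}\ ,\qquad
\Delta(Q^{-1})=\frac{\om\Gamma}{k_c}\ ,
\label{shift}
\ee
where $k_c=m_1L\om^2/4$, $Q$ is the quality factor, and $\gamma=L\int X'^2ds/X(L)^2\approx1.162$.

Only the tension term $\gamma T/L$ appears in Reference \cite{cmb}. This is adequate for a good metal, but $\Re K$ can approach $T/H$, and $H\ll L$. As an example, take a cylinder with $R=1\ \mu$m, $d=20$ nm, $L=250\ \mu$m, and $\om/2\pi=4$ kHz, above a sample with $\eps_0=13$. Then $\om\tau=1$ at a resistivity of $2.5\times10^7\ \Omega\,$cm, and there $\Re K$ is 30 times the tension term.

The two quantities in Eq.~(\ref{shift}) constrain each other. For $|r|\le1$, Eqs.~(\ref{disk}) and (\ref{K0}) give $(\om\Gamma)^2\le(T/H)\Re K$. The inequality between the arithmetic and geometric means then shows that $\gamma T/L+\Re K\ge2(\gamma H/L)^{1/2}\om\Gamma$. To the order of Eq.~(\ref{shift}), therefore,
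\be
\Delta(Q^{-1})\le\left(\frac{L}{\gamma H}\right)^{1/2}\frac{\Delta\om}{\om}\ .
\label{test}
\ee
This tests whether an observed loss can be due to the bias field. It requires no knowledge of the voltage, the conductivity, or the spring constant.

We turn to two experiments. Stipe {\it et al.} \cite{stipe} measured $\Gamma=3\times10^{-12}$ kg/s over gold at $d=20$ nm and $V=1$ volt. With $\mu=4\times10^{17}$ s$^{-1}$ and any film thickness above 20 nm, Eq.~(\ref{joule}) would require $T\gtrsim0.1$ N. For comparison, a cylinder with $R=1\ \mu$m and $b=7\ \mu$m has $T\approx2\times10^{-8}$ N. The discrepancy found for particular geometries in References \cite{cmb,vpu,dk} therefore cannot be removed by edges, asperities, or the shank of the tip. The measured $\om\Gamma$ is, however, about $10^{-4}$ of the limit (\ref{V8d}), so a lossy surface layer \cite{vp,vpu} remains a possible explanation.

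Saitoh {\it et al.} \cite{saitoh} found $\Gamma\sim10^{-4}$ kg/s over NbSe$_2$ at 31.6 kHz, with $R\approx100$ nm and a peak at a nominal distance of 1.5 nm. Here $\om\Gamma\sim20$ N/m. If the tip is modeled as a sphere, Eq.~(\ref{V8d}) allows only $9\times10^{-3}$ N/m even at a potential difference of 1 volt. A uniform bias or contact potential of this size cannot produce the observed peak for any laterally uniform sample or coating with $|r|\le1$. A resonant sample could do so, according to Eq.~(\ref{sum}), only within a total bandwidth of about 50 Hz.

\section{Conclusions}

We have obtained the lateral force on a biased, vibrating tip without assuming that its charge is rigid. The solutions (\ref{cyl}), (\ref{film}), (\ref{sph}), and (\ref{sphc}) hold at all separations and at all frequencies for which the field is quasistatic. They show that the redistribution of tip charge slows the relaxation, lowers the loss peak, and changes the dependence of the friction on the gap.

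We have also shown that the friction is limited by the static attraction and the curvature of the tip alone. The limits (\ref{main}) apply to conducting and insulating samples, and their constants are optimal. For conducting samples, Eqs.~(\ref{any}) and (\ref{joule}) give corresponding limits for every tip shape.

The analysis assumes small amplitudes, an equipotential tip, and a rigid, laterally uniform sample with linear response. Patch potentials, trapped charges, mechanical deformation, and van der Waals friction lie outside it. A measured friction that exceeds the limits derived here points to mechanisms of this kind.

\end{document}
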